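\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}

\title{The Wronskian algebra of generic functions and its growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalised Wronskian of order $k$ is a skew-symmetric operation with
$N=\binom{d+k}{d}$ arguments on functions of $d$ variables. For $d=k=1$, it is
the Lie bracket of vector fields on the line, and the growth of the algebra
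generated by generic elements is known from the work of Kirillov, Kontsevich and
Molev. Kontsevich proposed the same problem for arbitrary $d$ and $k$. We
determine the growth in all cases. For $r\ge N$ generic functions, the logarithm
of the number of linearly independent $n$-fold Wronskians is asymptotic to
$(d+1)\bigl((r-d)\zeta(d+1)\bigr)^{1/(d+1)}(kn/d)^{d/(d+1)}$. On the line, we
find that number up to a factor polynomial in $n$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $d,k\ge1$, let $\Lambda=\{\alpha\in\NN^d : |\alpha|\le k\}$, and put
$N=|\Lambda|=\binom{d+k}{d}$. The \emph{generalised Wronskian} of $N$ functions
of $x_1,\dots,x_d$ is the determinant
\begin{equation}\label{eq:W}
W(f_1,\dots,f_N)=\det\Bigl(\frac{\pa^\alpha f_j}{\alpha!}\Bigr)_{\alpha\in\Lambda,\ 1\le j\le N},
\end{equation}
with the rows listed in some fixed order. (The factorials merely rescale the
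operation.) For $d=k=1$ we get the bracket $fg'-f'g$ of vector fields on the
line. In general, $W$ is a skew-symmetric $N$-ary operation satisfying a higher
Jacobi identity, as shown by Dzhumadil'daev \cite{Dzh} for $d=1$ and by Kiselev
\cite{Kis} for any $d$. Finite-dimensional algebras of polynomials closed under
this operation are studied in \cite{KK1,Kis}.

Kirillov and Kontsevich \cite{KirKon} asked how many linearly independent
commutators of a given length can be formed from two generic vector fields on
the line, and conjectured an answer in terms of partitions. Molev proved their
formula \cite{Mol84} and extended it to any number of generators \cite{Mol87}.
These Lie algebras grow like $\exp(c\sqrt n)$, and they are among the basic
examples of algebras of intermediate growth \cite{KKM}. As recorded by
\c{K}\=eni\c{n}\v{s} and Kiselev \cite{KK2}, Kontsevich proposed to extend the
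problem to the operations \eqref{eq:W}. The paper \cite{KK2} deals with
polynomial generators and bounds the degrees of iterated Wronskians by
$N$-bonacci numbers. For generic functions, which are the setting of the original
problem, we know of no determination of the growth with $(d,k)\ne(1,1)$.

Here we solve the growth problem for generic functions, for all $d$ and $k$. Let
$A_n$ be the span of the expressions obtained from $r$ generic functions by $n$
applications of $W$. If $r<N$, then $A_n=0$ for $n\ge1$ by skew-symmetry. For
$r\ge N$, we show in Theorem~\ref{thm:main} that
\begin{equation}\label{eq:intro}
\log\dim A_n\sim(d+1)\bigl((r-d)\,\zeta(d+1)\bigr)^{\frac1{d+1}}
\Bigl(\frac{kn}{d}\Bigr)^{\frac d{d+1}},
\end{equation}
where $\zeta$ is the Riemann zeta function, and we bound the error. For the
classical Wronskian of $N$ functions on the line, the result reads
\[
\dim A_n=n^{O(1)}\exp\Bigl(\pi\sqrt{\tfrac23(r-1)(N-1)\,n}\Bigr).
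\]
Our results are asymptotic: we do not obtain a closed formula for $\dim A_n$. We
also do not treat the separate questions of \cite{KK2} about particular
polynomial generators.

The upper bound has two ingredients. Changes of coordinates allow one to
normalise $d$ of the generators, which accounts for the factor $r-d$. Moreover,
although one Wronskian contains $dkN/(d+1)$ differentiations, on average at most
$k$ of them contribute to derivatives of high order. These two numbers coincide
only for $d=k=1$, so the second phenomenon is invisible for vector fields.

For the lower bound, we degenerate $N$ of the generators to the monomials
$x^\alpha$, $\alpha\in\Lambda$. In the limit, one Wronskian performs any $k$
differentiations. The relations between the limiting operators fail to first
order, and from this failure we extract $r-d$ independent functions. Each of
their derivatives can then be multiplied into an element of the algebra with only
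a bounded waste of Wronskians.

Section~\ref{sec:upper} contains the definitions and the upper bound, and
Section~\ref{sec:lower} contains the lower bound and the main theorem. Two
remaining questions are stated in Section~\ref{sec:open}. The estimate for vector
partitions on which both bounds rely is proved in Appendix~\ref{app:count}.

We work over a field $\bk$ of characteristic zero. The spaces $A_n$ are defined
over $\mathbb Q$, so we may assume $\bk$ algebraically closed. A differential
algebra is a commutative $\bk$-algebra $R$ with commuting derivations
$\pa_1,\dots,\pa_d$, and $R[\pa]$ is the ring of differential operators with
coefficients in $R$. We write $e_1,\dots,e_d$ for the unit multi-indices, $\le$
for the componentwise order on $\NN^d$, and $\preceq$ for the
degree-lexicographic order. We always assume $r\ge N$ and put $\ell=r-d$; since
$N\ge d+1$, we have $\ell\ge1$.

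\section{The Wronskian algebra and an upper bound for its growth}\label{sec:upper}

We begin by defining the algebra of generic functions and recalling the
symmetries of the Wronskian. We then bound $\dim A_n$ by a number of vector
partitions.

\subsection{Generic functions}

Let $K=\bk\{u_1,\dots,u_r\}$ be the free differential algebra, that is, the
polynomial ring in the variables $\pa^\beta u_s$, $\beta\in\NN^d$. The
\emph{order} of such a variable is $|\beta|$.

\begin{definition}
Let $A_0\subset K$ be the span of $u_1,\dots,u_r$. For $n\ge1$, let $A_n$ be the
span of all $W(a_1,\dots,a_N)$ with $a_j\in A_{n_j}$ and $n_1+\dots+n_N=n-1$. The
\emph{Wronskian algebra of $r$ generic functions} is $A=\bigoplus_nA_n$. We write
$A_{\le n}=A_0\oplus\dots\oplus A_n$.
\end{definition}

Put $\kappa=\sum_{\alpha\in\Lambda}\alpha_1$. Every monomial of an element of
$A_n$ has degree $n(N-1)+1$ and contains each $\pa_i$ exactly $n\kappa$ times.

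\begin{lemma}\label{lem:monotone}
For $n\ge1$, we have $\dim A_n\le\dim A_{n+1}$.
\end{lemma}

\begin{proof}
Consider $T=W(u_1,\dots,u_{N-1},-)=\sum_{\alpha\in\Lambda}t_\alpha\pa^\alpha$.
Up to nonzero scalars, the $t_\alpha$ are minors of a generic matrix, so they are
nonzero polynomials in variables of order at most $k$. Rank the variables
$\pa^\beta u_s$ first by $\beta$, using $\preceq$, and then by $s$. Let $y$ be
the highest variable in a nonzero $a\in A_n$; its order is positive. If $\alpha$
is the largest element of $\Lambda$, then $\pa^\alpha y$ has order greater than
$k$, and it occurs in $T(a)$ with the nonzero coefficient
$t_\alpha\,\pa a/\pa y$. Thus $T\colon A_n\to A_{n+1}$ is injective.
\end{proof}

\subsection{Symmetries of the Wronskian}

We shall use two classical transformation rules. In any differential algebra,
\begin{equation}\label{eq:scale}
W(hf_1,\dots,hf_N)=h^N\,W(f_1,\dots,f_N).
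\end{equation}
If $\psi$ is a formal change of coordinates in $\bk[[x]]=\bk[[x_1,\dots,x_d]]$
with Jacobian determinant $J$, then
\begin{equation}\label{eq:change}
W(f_1\circ\psi,\dots,f_N\circ\psi)=J^\kappa\cdot W(f_1,\dots,f_N)\circ\psi .
\end{equation}
Indeed, in the first case the matrix in \eqref{eq:W} is multiplied by a
triangular matrix with $h$ on the diagonal. In the second case, it is multiplied
by a block triangular matrix whose diagonal blocks are the symmetric powers of
degrees $0,\dots,k$ of the Jacobian matrix. It follows that
$f\mapsto h\cdot(f\circ\psi)$ is an automorphism of $(\bk[[x]],W)$ whenever
$h^{N-1}J^\kappa=1$.

The next statement generalises the familiar device of straightening one vector
field on the line.

\begin{proposition}\label{prop:slice}
Consider the ring homomorphism on $K$ that sends $u_1$ and $\pa_iu_i$
\textup($2\le i\le d$\textup) to $1$, sends all other derivatives of positive
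order of $u_1,\dots,u_d$ to $0$, and fixes the remaining variables. Its
restriction to $A_n$ is injective.
\end{proposition}

\begin{proof}
Suppose that $a\in A_n$ is sent to zero. This means that the series
\[
a(1,\ b_2+x_2,\dots,b_d+x_d,\ g_{d+1},\dots,g_r)
\]
vanishes at the origin for all $b_i\in\bk$ and $g_s\in\bk[[x]]$.

Take $f_1,\dots,f_r\in\bk[[x]]$ such that $f_1(0)\ne0$ and the differentials of
$f_2/f_1,\dots,f_d/f_1$ are linearly independent at the origin. Put $h=f_1$,
$b_i=(f_i/f_1)(0)$ and $\psi_i=f_i/f_1-b_i$ for $2\le i\le d$. Complete these
series to a coordinate system $(y,\psi_2,\dots,\psi_d)$, with Jacobian $J_0$.
Choose a series $J$ with $J^\kappa=h^{1-N}$, and solve $\pa\psi_1/\pa y=J/J_0$ in
that coordinate system, with $\psi_1(0)=0$. Then $\psi=(\psi_1,\dots,\psi_d)$ has
Jacobian $J$, and the automorphism $f\mapsto h\cdot(f\circ\psi)$ sends $1$ to
$f_1$ and $b_i+x_i$ to $f_i$. Hence $a(f_1,\dots,f_r)$ vanishes at the origin.
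Our assumptions define a nonempty Zariski open set of jets, so $a=0$.
\end{proof}

\subsection{Derivatives of high order}

Define the \emph{excess} of a monomial $\prod_j\pa^{\beta_j}u_{s_j}$ to be
$\sum_j\max(|\beta_j|-k,0)$.

\begin{lemma}\label{lem:excess}
For $n\ge1$, all monomials of elements of $A_n$ have excess at most $k(n-1)$.
\end{lemma}

\begin{proof}
We use induction on $n$. In each term of $W(a_1,\dots,a_N)$, the argument
$a_j\in A_{n_j}$ is differentiated at most $k$ times. If $n_j=0$, the result has
excess zero. If $n_j\ge1$, its monomials have excess at most $k(n_j-1)+k$. In
both cases the bound is $kn_j$, and $\sum_jn_j=n-1$.
\end{proof}

\begin{definition}
For an integer $a$, let $S_a$ be the set of pairs $(i,\beta)$ with
$1\le i\le\ell$, $\beta\in\NN^d$ and $|\beta|+a\ge1$. The \emph{weight} of such a
pair is $|\beta|+a$. We denote by $\Pi_a(m)$ the number of finite multisets of
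elements of $S_a$ of total weight at most $m$.
\end{definition}

\begin{proposition}\label{prop:upper}
We have $\dim A_n\le n^{O(1)}\,\Pi_{-k}(kn)$.
\end{proposition}

\begin{proof}
The homomorphism of Proposition~\ref{prop:slice} sends each monomial to zero or
to one of its divisors. In the image, all variables of order greater than $k$ are
derivatives of $u_{d+1},\dots,u_r$. By Lemma~\ref{lem:excess}, there are at most
$\Pi_{-k}(kn)$ possibilities for the product of those variables. There are
finitely many other variables, and their exponents are $O(n)$.
\end{proof}

\section{Degenerations of the Wronskian algebra and a lower bound}\label{sec:lower}

We now degenerate the spaces $A_{\le n}$ twice. The first degeneration provides
operators with constant coefficients, as well as operators that depend linearly
on $\ell$ independent functions. The second one allows us to separate those
functions from one another.

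\subsection{Initial coefficients and the cost of an operator}

By a \emph{filtration} in a differential algebra $R$ we mean a chain
$F_0\subseteq F_1\subseteq\cdots$ of finite-dimensional subspaces; their union
need not be $R$. The \emph{cost} of $T\in R[\pa]$ is the least integer $n\ge0$
such that $T(F_m)\subseteq F_{m+n}$ for all $m$. If there is such an integer, we
call $T$ \emph{$F$-admissible}. The cost of a composition is at most the sum of
the costs, and the cost of a linear combination is at most their maximum.

Let $\pi\colon R\to R'[\eps]$ be a homomorphism of differential algebras, where
$\pa_i\eps=0$. The \emph{initial coefficient} of a nonzero polynomial in $\eps$
is the coefficient of its lowest power of $\eps$. The \emph{degeneration of $F$
along $\pi$} is the filtration $F'$ in $R'$ in which $F'_n$ is spanned by the
initial coefficients of the nonzero elements of $\pi(F_n)$. It has the usual
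properties of Gr\"obner degenerations.

\begin{lemma}\label{lem:degen}
We have $\dim F'_n\le\dim F_n$. If $T$ has cost at most $n$ for $F$ and
$\pi(T)=\eps^jT'+O(\eps^{j+1})$, then $T'$ has cost at most $n$ for $F'$.
\end{lemma}

\begin{proof}
Filter $\pi(F_n)$ by divisibility by powers of $\eps$. Taking the coefficient of
$\eps^i$ embeds the $i$-th quotient in $R'$, and $F'_n$ is the sum of the images.
This gives the first claim. If $g\in F_m$ and $\pi(g)=\eps^ig'+O(\eps^{i+1})$,
then $\pi(Tg)=\eps^{i+j}T'(g')+O(\eps^{i+j+1})$, so $T'(g')\in F'_{m+n}$.
\end{proof}

\subsection{The first degeneration}

From now on, we index the generators by an $r$-element set $\Sigma$ containing
$\Lambda$, and we index the arguments of $W$ by $\Lambda$, in the same order as
the rows. Let $R=\bk[x_1,\dots,x_d]\{w_s:s\in\Sigma\}$, with
$\pa_ix_j=\delta_{ij}$. Define $\pi_1\colon K\to R[\eps]$ by
\[
u_\alpha\mapsto x^\alpha+\eps v_\alpha,\quad
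v_\alpha=\sum_{\gamma\le\alpha}\binom\alpha\gamma x^{\alpha-\gamma}w_\gamma
\quad(\alpha\in\Lambda),\qquad
u_s\mapsto\eps w_s\quad(s\notin\Lambda),
\]
and let $F'$ be the degeneration of $(A_{\le n})$ along $\pi_1$.

For $\alpha\in\Lambda$, let $M_\alpha\in K[\pa]$ be the operator obtained from
$W\bigl((u_\beta)_{\beta\in\Lambda}\bigr)$ by leaving the argument with index
$\alpha$ empty. Its cost is at most one. To find its limit, put
\[
L_\alpha=\sum_{|\alpha+\gamma|\le k}\frac{(-x)^\gamma}{\alpha!\,\gamma!}\,\pa^{\alpha+\gamma}.
\]
Then $L_\alpha(g)$ is the coefficient of $y^\alpha$ in the Taylor polynomial
$\sum_{\beta\in\Lambda}\pa^\beta g(x)\,(y-x)^\beta/\beta!$, so
$L_\alpha(x^\beta)=\delta_{\alpha\beta}$ for $\beta\in\Lambda$. The $L_\alpha$
are obtained from the $\pa^\alpha/\alpha!$ by a unitriangular transformation, and
therefore
\begin{equation}\label{eq:WL}
W\bigl((f_\beta)_{\beta\in\Lambda}\bigr)=\det\bigl(L_\alpha(f_\beta)\bigr)_{\alpha,\beta\in\Lambda}.
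\end{equation}
In particular, $\pi_1(M_\alpha)=L_\alpha+O(\eps)$.

\begin{lemma}\label{lem:const}
Put $k_0=(k-1)(2k-1)$. If $|\gamma|\ge k_0$, then the cost of $\pa^\gamma$ for
$F'$ is at most $|\gamma|/k+1$.
\end{lemma}

\begin{proof}
Let $|\alpha|=k$ and $|\beta|=k-1$. Then
\[
L_\alpha=\frac{\pa^\alpha}{\alpha!},\qquad
L_\beta=\Bigl(1-\sum_ix_i\pa_i\Bigr)\frac{\pa^\beta}{\beta!},\qquad
[L_\alpha,L_\beta]=-\frac{k\,\pa^{\alpha+\beta}}{\alpha!\,\beta!}.
\]
Thus monomials in $\pa$ of degree $k$ have cost at most one, and those of degree
$2k-1$ have cost at most two. We can write $|\gamma|=i(2k-1)+jk$ with
$0\le i\le k-1$ and $j\ge0$. The cost of $\pa^\gamma$ is then at most
$2i+j=(|\gamma|+i)/k$.
\end{proof}

Put $\omega=ke_1$. By \eqref{eq:WL}, the image of
$W\bigl((u_\beta)_{\beta\in\Lambda}\bigr)-u_0$ under $\pi_1$ is
$\eps f+O(\eps^2)$, where $f=\sum_\beta L_\beta(v_\beta)-w_0$. Among the
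$v_\beta$, only $v_\omega$ involves $w_\omega$. Hence
\begin{equation}\label{eq:f}
f\in F'_1,\qquad
f=\frac{\pa_1^kw_\omega}{k!}+(\text{terms linear in derivatives of the }w_\gamma,\ \gamma\ne\omega).
\end{equation}

\subsection{Basic operators and their symbols}

Call $T\in R[\pa]$ \emph{basic} if it is a $\bk$-linear combination of the
operators $(\pa^\beta w_s)\,\pa^\gamma$; in particular, $T$ does not involve $x$
explicitly. We use the symbolic notation of Gelfand and Dickey \cite{GD}. Let
$\xi$ and $\eta$ be $d$-tuples of indeterminates, put $\theta=\xi+\eta$, and let
$(\delta_s)_{s\in\Sigma}$ be the standard basis of $\bk[\xi,\eta]^\Sigma$. The
\emph{symbol} of a basic operator is defined by
\[
(\pa^\beta w_s)\,\pa^\gamma\longmapsto\xi^\beta\eta^\gamma\delta_s .
\]
Equivalently, if $T$ has the symbol $\sigma=(\sigma_s)$ and we substitute
$w_s=c_s\exp(\xi\cdot x)$, then $T$ sends $\exp(\eta\cdot x)$ to
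$\langle\sigma,c\rangle\exp(\theta\cdot x)$, where
$\langle\sigma,c\rangle=\sum_s\sigma_sc_s$. We apply the words ``cost'' and
``admissible'' to symbols as well. Put $z=(\theta_1\eta_1)^{k_0}$.

\begin{lemma}\label{lem:mult}
Consider any filtration in $R$ for which the conclusion of
Lemma~\ref{lem:const} holds. If a symbol $\sigma$ has cost $n$ and
$h\in\bk[\xi,\eta]$ has degree $m$, then $zh\sigma$ has cost at most
$n+(m+2k_0)/k+2$.
\end{lemma}

\begin{proof}
If $T$ has the symbol $\sigma$, then $\pa^\beta\circ T\circ\pa^\gamma$ has the
symbol $\theta^\beta\eta^\gamma\sigma$. The polynomial $zh$ is a linear
combination of monomials $\theta^\beta\eta^\gamma$ with $|\beta|,|\gamma|\ge k_0$
and $|\beta|+|\gamma|\le m+2k_0$.
\end{proof}

By the \emph{coefficients} of a symbol we mean its coefficients as a polynomial
in $\eta$; they lie in $\bk[\xi]^\Sigma$. The following proposition produces the
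number $r-d$ in the lower bound.

\begin{proposition}\label{prop:rank}
The coefficients of the $F'$-admissible symbols span a subspace of
$\bk(\xi)^\Sigma$ of dimension at least $\ell$. Moreover, some $F'$-admissible
symbol $\rho$ has $\rho_\omega\ne0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the generators outside $\Lambda$.}
Put $\omega'=ke_2$ if $d\ge2$, and $\omega'=k-1$ if $d=1$. Let $\Gamma(g)$ be the
operator obtained from $W\bigl((x^\beta)_{\beta\in\Lambda}\bigr)$ by placing $g$
in the argument $\omega$ and leaving the argument $\omega'$ empty. By
\eqref{eq:WL}, $\Gamma(g)=L_\omega(g)L_{\omega'}-L_{\omega'}(g)L_\omega$. For
$d=1$ the terms containing $x$ cancel, so in all cases $\Gamma(w_s)$ is basic.
Its symbol is $\chi\delta_s$, where $\chi$ is a nonzero scalar multiple of
\[
\xi_1^k\eta_2^k-\xi_2^k\eta_1^k\quad(d\ge2),\qquad
(\xi\eta)^{k-1}(\xi-\eta)\quad(d=1).
\]
For $s\notin\Lambda$, replace $u_\omega$ by $u_s$ in $M_{\omega'}$. The image of
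the resulting operator under $\pi_1$ is $\eps\Gamma(w_s)+O(\eps^2)$, so
$\chi\delta_s$ is admissible. It now suffices to find an admissible
$\rho\in\bk[\xi,\eta]^\Lambda$ with $\rho_\omega\ne0$ whose coefficients span a
space of dimension at least $N-d$.

\emph{Step 2: a commutator.}
Put $P=k!\,M_\omega$. Put $Q=M_{\omega'}$ if $d\ge2$, and $Q=[P,M_{\omega'}]$ if
$d=1$. Write
\[
\pi_1(P)=\pa_1^k+\eps P_1+O(\eps^2),\qquad
\pi_1(Q)=Q_0(\pa)+\eps Q_1+O(\eps^2).
\]
Here $Q_0(\pa)$ is a nonzero scalar multiple of $\pa_2^k$ if $d\ge2$, and of
$\pa_1^{2k-1}$ if $d=1$.

We claim that $P_1$ and $Q_1$ are basic. They are linear in the derivatives of
the $w_\gamma$, so we only need to check that they do not involve $x$. For
$y\in\bk^d$, the automorphism of $R$ that sends $x$ to $x+y$ and fixes all
$\pa^\beta w_s$ acts by
\[
\pi_1(u_\alpha)\longmapsto\sum_{\beta\le\alpha}\binom\alpha\beta y^{\alpha-\beta}\,\pi_1(u_\beta).
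\]
If $|\alpha|=k$, then $\Lambda\setminus\{\alpha\}$ is closed downwards, and
$\pi_1(M_\alpha)$ is fixed by skew-symmetry. If $d=1$, then $\pi_1(M_{\omega'})$
changes by a scalar multiple of $\pi_1(P)$. Thus $\pi_1(P)$ and $\pi_1(Q)$ are
fixed for all $y$, which proves the claim.

Let $p,q\in\bk[\xi,\eta]^\Lambda$ be the symbols of $P_1,Q_1$, and put
$\Delta=\theta_1^k-\eta_1^k$ and $\Delta'=Q_0(\theta)-Q_0(\eta)$. The operator
$\pi_1([P,Q])$ is divisible by $\eps$, and the symbol of its coefficient of
$\eps$ is
\[
\rho=\Delta q-\Delta'p .
\]
By Lemma~\ref{lem:degen}, $\rho$ is admissible.

\emph{Step 3: three properties of $p$ and $q$.}
Let $c\in\bk(\xi)^\Lambda$. We claim the following.
\begin{enumerate}
\item[(a)] We have $p_\omega=0$ and $q_\omega\ne0$; hence $\rho_\omega\ne0$.
\item[(b)] If $\langle p,c\rangle\in\bk(\xi)\,\eta_1^k$, then
$c\in\bk(\xi)\,\delta_\omega$; hence $\langle p,c\rangle=0$.
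\item[(c)] We have $\langle p,\delta_0\rangle=N\eta_1^k-\theta_1^k$.
\end{enumerate}

To prove (a), set $w_\gamma=0$ for $\gamma\ne\omega$. Then $\pi_1(P)=\pa_1^k$ and
$\pi_1(M_{\omega'})=L_{\omega'}+\eps\Gamma(w_\omega)$. Thus $p_\omega=0$, while
$q_\omega=\chi$ for $d\ge2$ and $q_\omega=\Delta\chi$ for $d=1$.

To prove (b), take $\beta\in\Lambda\setminus\{\omega\}$. From $P(u_\beta)=0$ we
get $P_1(x^\beta)+\pa_1^kv_\beta=0$. Substitute
$w_\gamma=c_\gamma\exp(\xi\cdot x)$. By assumption, $P_1$ becomes a multiple of
$\pa_1^k$, which annihilates $x^\beta$ because $\beta_1<k$. Hence
$\pa_1^kv_\beta=0$. Now $v_\beta$ is $\exp(\xi\cdot x)$ times a polynomial in $x$
with constant term $c_\beta$, and $\pa_1$ is injective on
$\exp(\xi\cdot x)\,\bk(\xi)[x]$. Therefore $c_\beta=0$.

To prove (c), set $w_\gamma=0$ for $\gamma\ne0$. Then $\pi_1(u_\beta)=hx^\beta$
for all $\beta\in\Lambda$, with $h=1+\eps w_0$. By \eqref{eq:scale},
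$\pi_1(P)=h^N\circ\pa_1^k\circ h^{-1}$, so $P_1=Nw_0\pa_1^k-\pa_1^k\circ w_0$.

\emph{Step 4: the rank.}
The annihilator of the coefficients of $\rho$ is
$Z=\{c\in\bk(\xi)^\Lambda:\langle\rho,c\rangle=0\}$, and we must show that
$\dim Z\le d$.

The polynomials $\Delta$ and $\Delta'$ are coprime in $\bk(\xi)[\eta]$. For
$d\ge2$, they are nonzero polynomials in $\eta_1$ and in $\eta_2$ respectively.
For $d=1$, a common root would satisfy $\theta^k=\eta^k$ and
$\theta^{2k-1}=\eta^{2k-1}$; this forces $\theta=\eta$, whereas $\xi\ne0$.

Hence, for $c\in Z$, we have $\langle p,c\rangle=\Delta\,t_c$ with
$t_c\in\bk(\xi)[\eta]$. The degree of $p$ in $\eta$ is at most $k$, and that of
$\Delta$ is $k-1$. So $c\mapsto t_c$ is a linear map from $Z$ to the
$(d+1)$-dimensional space of polynomials of degree at most one in $\eta$. If
$t_c=0$, then $c=c_\omega\delta_\omega$ by (b), and $c_\omega\rho_\omega=0$ gives
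$c=0$ by (a). Thus the map is injective. If $t_c=1$, then (c) gives
$\langle p,c+\delta_0\rangle=(N-1)\eta_1^k\ne0$, contrary to (b). Thus the map is
not surjective, and $\dim Z\le d$.
\end{proof}

\subsection{The second degeneration}

To isolate the coefficients of a symbol, we want to differentiate it with respect
to $\eta_i$, that is, to take commutators with $x_i$. We obtain suitable
operators by one more degeneration.

Let $\rho$ be as in Proposition~\ref{prop:rank}, and write
$z\rho_\omega=\sum_\beta h_\beta(\eta)\xi^\beta$. Let $\mu$ be the
$\preceq$-smallest multi-index with $h_\mu\ne0$, and put $\nu=\mu+(1,\dots,1)$.
Define $\pi_2\colon R\to R[\eps]$ by
\[
x_i\mapsto x_i,\qquad w_\omega\mapsto x^\nu+\eps w_\omega,\qquad
w_s\mapsto\eps w_s\quad(s\ne\omega),
\]
and let $F$ be the degeneration of $F'$ along $\pi_2$. Operators with constant
coefficients are fixed by $\pi_2$, so Lemmas~\ref{lem:const} and~\ref{lem:mult}
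hold for $F$. Put $D_0=k_0+\nu_1+1$. For $D\ge D_0$, formula \eqref{eq:f} gives
$\pi_2(\pa_1^Df)=\eps\,\pa_1^Df$, and so
\begin{equation}\label{eq:seed}
\pa_1^Df\in F_n\quad\text{whenever }D\ge D_0\text{ and }n\ge D/k+2 .
\end{equation}

If $T$ is basic and $F'$-admissible, then $\pi_2(T)=T^0+\eps T$, where $T^0$ is
obtained from $T$ by substituting $w_\omega=x^\nu$ and $w_s=0$ for $s\ne\omega$.
By Lemma~\ref{lem:degen}, $T^0$ is $F$-admissible, and if $T^0=0$, then $T$ is
$F$-admissible.

\begin{lemma}\label{lem:x}
There are polynomials $\varphi\ne0$ and $\varphi_1,\dots,\varphi_d$ in
$\bk[\eta]$ such that $\varphi(\pa)$ and the operators
$X_i=x_i\varphi(\pa)+\varphi_i(\pa)$ are $F$-admissible.
\end{lemma}

\begin{proof}
Let $T_i$ be the basic operator with the symbol $z\rho\prod_{j\ne i}\xi_j$. It is
$F'$-admissible by Lemma~\ref{lem:mult}. Up to a nonzero scalar, $T_i^0$ equals
\[
Y_i=\sum_\beta\pa^\beta\bigl(x^{\mu+e_i}\bigr)\,h_\beta(\pa).
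\]
Only multi-indices $\beta\succeq\mu$ occur, so
$Y_i=\sum_jx_j\,g_{ij}(\pa)+g_i(\pa)$, where $g_{ij}$ is a scalar multiple of
$h_{\mu+e_i-e_j}$ (and is zero if that index is not in $\NN^d$). We have
$g_{ii}\ne0$, and $g_{ij}=0$ unless $e_i\succeq e_j$. Thus the matrix $(g_{ij})$
is triangular with nonzero determinant. Let $(g^*_{ij})$ be its adjugate, and put
\[
\varphi=\eta_1^{k_0}\det(g_{ij}),\qquad X_i=\sum_jY_j\circ g^*_{ij}(\pa)\,\pa_1^{k_0}.
\]
These have the required form, and are admissible by Lemma~\ref{lem:const}.
\end{proof}

\begin{proposition}\label{prop:generators}
There exist an integer $b\ge1$ and basic operators $T_{i,\beta}$, for
$1\le i\le\ell$ and $\beta\in\NN^d$, with the following properties.
\begin{enumerate}
\item The operator $T_{i,\beta}$ has cost at most $(|\beta|+b)/k$ for $F$ and has
order at most $b$. Its coefficients involve only variables of order at most
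$|\beta|+b$.
\item For each finite multiset of pairs $(i,\beta)$, compose the corresponding
operators in some order. The resulting operators are linearly independent over
$\bk$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V\subseteq\bk(\xi,\eta)^\Sigma$ be the span over $\bk(\xi,\eta)$ of all
$F$-admissible symbols. If $\sigma$ is $F'$-admissible, then so is
$z\xi_1^{\nu_1+1}\sigma$, and the corresponding operator $T$ has $T^0=0$. Hence
$V$ contains all $F'$-admissible symbols.

Next, let $T$ be an $F$-admissible basic operator with the symbol $\sigma$. For a
basic operator $S$, the commutator $[S,x_i]$ is basic, and its symbol is the
derivative of the symbol of $S$ with respect to $\eta_i$. In the $F$-admissible
operator
\[
\varphi(\pa)\circ T\circ X_i-X_i\circ T\circ\varphi(\pa),
\]
the terms containing $x_i$ cancel. This operator is therefore basic, with the
symbol
\[
\varphi(\eta)\,\frac{\pa}{\pa\eta_i}\bigl(\varphi(\theta)\sigma\bigr)
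+\bigl(\varphi(\theta)\varphi_i(\eta)-\varphi_i(\theta)\varphi(\eta)\bigr)\sigma .
\]
It follows that $\pa\sigma/\pa\eta_i\in V$, so $V$ is stable under all
$\pa/\pa\eta_i$. By Taylor's formula, the coefficient of $\eta^\gamma$ in a
polynomial vector $\sigma\in V$ is
$\sum_\beta(-\eta)^\beta\pa_\eta^{\gamma+\beta}\sigma/(\gamma!\,\beta!)$, so it
also lies in $V$. Proposition~\ref{prop:rank} now gives vectors
$I_1,\dots,I_\ell\in V\cap\bk[\xi]^\Sigma$ that are linearly independent over
$\bk(\xi)$, and hence over $\bk(\xi,\eta)$.

Express the $I_i$ through $F$-admissible symbols, and let $h$ be a common
denominator. By Lemma~\ref{lem:mult}, the symbols $zhI_i$ are $F$-admissible. Put
$H=z^2h$, and let $T_{i,\beta}$ be the operator with the symbol $H\xi^\beta I_i$.
Another application of Lemma~\ref{lem:mult} shows that (1) holds for a
sufficiently large $b$.

Let $H^{\mathrm{top}}$ be the part of $H$ of highest degree in $\eta$. The
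highest order part of $T_{i,\beta}$, viewed as an element of the commutative ring
$\bk\{w\}[\eta]$, is a linear form in the variables $\pa^\gamma w_s$ with
coefficients in $\bk[\eta]$. It is encoded by the vector
$H^{\mathrm{top}}\xi^\beta I_i$. These vectors are linearly independent over
$\bk(\eta)$, since the $I_i$ are independent over $\bk(\xi,\eta)$. Hence the
linear forms are algebraically independent. Highest order parts multiply under
composition, so those of the operators in (2) are distinct monomials in
algebraically independent elements. Considering the terms of maximal order in a
putative linear relation, we obtain (2).
\end{proof}

\subsection{The growth of the Wronskian algebra}

It remains to pass from operators to elements.

\begin{proposition}\label{prop:lower}
There is an integer $m_0$ such that
$\dim A_n\ge n^{-O(1)}\,\Pi_{2b}(kn-m_0)$ for all large $n$.
\end{proposition}

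\begin{proof}
Put $m_0=2k+D_0$ and $m=kn-m_0$. Call a multiset of elements of $S_{2b}$
\emph{good} if its total weight plus the largest weight of its elements is at
most $m$ (the maximum over the empty set being zero). Removing a heaviest element
from a nonempty multiset of total weight at most $m$ gives a good one. There are
$O(m^d)$ possibilities for the removed element, so there are at least
$\Pi_{2b}(m)/O(m^d)$ good multisets.

To a good multiset $\{(i_1,\beta_1),\dots,(i_j,\beta_j)\}$ we attach
\[
T=T_{i_1,\beta_1}\circ\dots\circ T_{i_j,\beta_j},\qquad
D=D_0+jb+\max_t|\beta_t|.
\]
By Proposition~\ref{prop:generators}(1), the coefficients of $T$ involve only
variables of order at most $D$. We also have
\[
\sum_t\frac{|\beta_t|+b}{k}+\frac Dk+2\le\frac{m+D_0}{k}+2=n,
\]
so $T(\pa_1^Df)\in F_n$ by \eqref{eq:seed}. The number $D$ takes $O(m)$ values,
and we fix the most frequent one.

The map $T\mapsto T(\pa_1^Df)$ is injective on the space of operators
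$T=\sum_\gamma t_\gamma\pa^\gamma$ whose coefficients involve only variables of
order at most $D$. Indeed, by \eqref{eq:f}, the variable
$\pa^\gamma\pa_1^{D+k}w_\omega$ occurs in $T(\pa_1^Df)$ with the coefficient
$t_\gamma/k!$. Proposition~\ref{prop:generators}(2) now gives
$\dim F_n\ge\Pi_{2b}(m)/O(m^{d+1})$. Finally, Lemmas~\ref{lem:degen}
and~\ref{lem:monotone} give $\dim F_n\le\dim A_{\le n}\le r+n\dim A_n$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $d,k\ge1$ and $r\ge\binom{d+k}{d}$. The Wronskian algebra of $r$ generic
functions satisfies
\[
\log\dim A_n=(d+1)\bigl((r-d)\,\zeta(d+1)\bigr)^{\frac1{d+1}}
\Bigl(\frac{kn}{d}\Bigr)^{\frac d{d+1}}+
\begin{cases}
O(\log n),& d=1,\\[2pt]
O\bigl(n^{\frac{d-1}{d+1}}\bigr),& d\ge2,
\end{cases}
\]
where the implied constants depend only on $d$, $k$ and $r$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:count} to the bounds of Propositions~\ref{prop:upper}
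and~\ref{prop:lower}.
\end{proof}

\begin{corollary}
For any $r\ge N$ smooth real functions on $\mathbb R^d$, the span of their
$n$-fold Wronskians has dimension at most $\dim A_n$, and for suitable functions
equality holds for all $n$. Thus every finitely generated subalgebra of
$(C^\infty(\mathbb R^d),W)$ has subexponential growth, and \eqref{eq:intro} is
the fastest growth of a subalgebra with $r$ generators.
\end{corollary}

\begin{proof}
Take $\bk=\mathbb R$. The span in question is a quotient of $A_n$. By Borel's
lemma, we can choose the functions so that all their derivatives at the origin
are algebraically independent over $\mathbb Q$. Let $a_1,\dots,a_j$ be a basis of
$A_n$ with rational coefficients. The field of constants of the fraction field of
$\mathbb Q\{u_1,\dots,u_r\}$ is $\mathbb Q$. Elements of a differential field
that are linearly independent over the constants admit multi-indices
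$\beta_1,\dots,\beta_j$ with $\det(\pa^{\beta_s}a_t)\ne0$
\cite[Ch.~II, \S1]{Kol}. The value of this determinant on our functions is
nonzero at the origin, so the images of $a_1,\dots,a_j$ are linearly independent
over $\mathbb R$.
\end{proof}

\section{Open questions}\label{sec:open}

For $d=k=1$, Molev's results give more than the growth rate. We mention two
refinements that remain to be found in general.

\subsection{Finer asymptotics}
For $d=1$, Theorem~\ref{thm:main} leaves a polynomial factor undetermined. Is
that factor asymptotic to a constant times a power of $n$? Is there an exact
formula for $\dim A_n$ in terms of partitions, at least for the ternary
Wronskian?

\subsection{The Wronskian operad}
The multilinear elements of the algebras $A$ form an operad. Its component with
$n$ Wronskians has arity $m=n(N-1)+1$, and counting monomials bounds its
dimension by $\binom{n\kappa+m-1}{m-1}^d$, which is exponential in $m$. What is
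the exact exponential rate? For $d=k=1$, the components are described in
\cite{Mol87}. Our lower bound wastes a bounded number of Wronskians on each
factor, and in the multilinear setting that loss is no longer negligible.

\appendix

\section{Counting vector partitions}\label{app:count}

The following estimate is of a classical kind, going back to Hardy and Ramanujan
\cite{HR} and Meinardus \cite{Mei}. We derive the form that we need by the
standard probabilistic method (see \cite{Fri} for ordinary partitions).

\begin{lemma}\label{lem:count}
Put $B=\ell\,\zeta(d+1)$. For every fixed integer $a$,
\[
\log\Pi_a(m)=(d+1)B^{\frac1{d+1}}\Bigl(\frac md\Bigr)^{\frac d{d+1}}+
\begin{cases}
O(\log m),& d=1,\\[2pt]
O\bigl(m^{\frac{d-1}{d+1}}\bigr),& d\ge2.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $d=1$. Every sufficiently large weight occurs in $S_a$ exactly $\ell$ times,
and adding finitely many elements to $S_a$ changes $\Pi_a(m)$ by a factor
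$m^{O(1)}$. We may therefore count $\ell$-tuples of partitions of total size at
most $m$. By \cite{HR}, the logarithm of the number of partitions of $j$ is
$\pi\sqrt{2j/3}+O(\log(j+2))$. By concavity of the square root,
$\log\Pi_a(m)=\pi\sqrt{2\ell m/3}+O(\log m)$, which is the stated formula.

Let $d\ge2$. The main term is the minimum of $Bt^{-d}+mt$ over $t>0$, attained at
$t_0=(dB/m)^{1/(d+1)}$. Let $G(t)$ be the sum of $\exp(-t\cdot\mathrm{weight})$
over $S_a$. It differs from $\ell e^{-at}(1-e^{-t})^{-d}$ by a finite sum of
exponentials, and it decays exponentially at infinity together with its
derivatives. Hence, for $i=0,1,2$ and uniformly in $t>0$,
\[
G^{(i)}(t)=(\ell t^{-d})^{(i)}+O(t^{1-d-i}).
\]
The sum of $\exp(-t\cdot\text{total weight})$ over all finite multisets is
$\exp\Phi(t)$, where $\Phi(t)=\sum_{j\ge1}G(jt)/j$. Since $\sum_jj^{-d}$
converges, as $t\to0$ we have
\[
\Phi(t)=Bt^{-d}+O(t^{1-d}),\qquad
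-\Phi'(t)=dBt^{-d-1}+O(t^{-d}),\qquad
\Phi''(t)=O(t^{-d-2}).
\]
The inequality $\log\Pi_a(m)\le\Phi(t_0)+mt_0$ gives the upper bound.

For the lower bound, choose a multiset at random with probability
$\exp(-t\cdot\text{total weight}-\Phi(t))$. Its total weight has mean $-\Phi'(t)$
and variance $\Phi''(t)$, which is $O(t^{-2d})$ because $d\ge2$. By Chebyshev's
inequality, there is a constant $C$ such that, for all small $t$, the total
weight is within $Ct^{-d}$ of $dBt^{-d-1}$ with probability at least $1/2$.
Define $t$ by $dBt^{-d-1}+Ct^{-d}=m$, so that $t$ has the order of
$m^{-1/(d+1)}$. The multisets in question have total weight between $m-2Ct^{-d}$
and $m$, and therefore
\[
\log\Pi_a(m)\ge\Phi(t)+t(m-2Ct^{-d})-\log2
\ge Bt_0^{-d}+mt_0-O\bigl(m^{\frac{d-1}{d+1}}\bigr).\qedhere
\]
\end{proof}

\end{document}
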